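\documentclass[10pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tables levelled on convex hills}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rectangular tables that can be placed horizontally on every convex hill that is wide enough to carry them.
There are exactly two shapes, the square and the rectangle of aspect ratio~$\sqrt3$.
Every other rectangle fails on a hill that is arbitrarily close to a round paraboloid.
Thus the rectangular version of Fenn's table theorem, conjectured by Yang and by Naseri Sadr, is false even for smooth strictly concave functions.
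The obstacle to such an example is an area identity, which forces the defect of a turning table to change sign along a single level curve.
We let the table change its height while it turns, and we unbalance the identity by varying the slope of the hill.
A second construction rules out almost all isosceles trapezoids.
\end{abstract}

\section{Introduction}

A \emph{hill} is a continuous function $f:\RR^2\to[0,\infty)$ that vanishes outside a compact convex set~$D$, its \emph{base}.
A \emph{table} is a quadrilateral of fixed size, and its vertices are its \emph{feet}.
A \emph{level position} of a table for a function is an image of the table under a rotation and a translation such that the function has the same value at all four feet.
In 1970, Fenn~\cite{Fenn} proved that on every hill each square table has a level position with centre in~$D$.

For other rectangles there is encouraging evidence.
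If the function is centrally symmetric, one obtains a level position by turning the rectangle about the centre of symmetry.
On an arbitrary continuous ground, Livesay's theorem~\cite{Livesay} gives a position in which the four points of the graph above the feet are coplanar, see~\cite{BLPR}.
Moreover, by Greene and Lobb~\cite{GreeneLobb} every smooth closed level curve contains a similar copy of the rectangle, as pointed out by Yang and Zhou~\cite{YangZhou}.
These copies are small near the summit and large on wide convex level curves, so one expects to meet the correct size in between.

Recently Yang~\cite[Conjecture~5.2]{Yang} conjectured a positive answer to the following question.
So did Naseri Sadr~\cite[Conjecture~2]{NaseriSadr}, who also removed the sign condition on $f$ from Fenn's theorem.

\begin{question}[General hills]\label{quGeneral}
Does every rectangular table have, on every hill, a level position with centre in the base?
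\end{question}

The most favourable case should be that of a \emph{convex hill}.
By this we mean that $D$ has interior points and that $f$ is concave on $D$ and positive in its interior.
Then there is a single summit, and the level curves are convex and nested.
We call a convex hill \emph{wide} for a rectangle if $D$ contains a disc that is larger than the circumdisc of the rectangle.

\begin{question}[Convex hills]\label{quConvex}
Which rectangular tables have, on every wide convex hill, a level position with all feet in the base?
\end{question}

We answer Question~\ref{quConvex} completely.
For $0<\theta\le\pi/2$, let $Q_\theta$ be the rectangle of circumradius~$1$ whose diagonals meet at the angle~$\theta$.
Up to scaling these are all rectangles.

\begin{theorem}[Classification]\label{thmClassification}
The rectangle $Q_\theta$ has a level position with all feet in the base on every wide convex hill if and only if $\theta=\pi/2$ or $\theta=\pi/3$, that is, if and only if its aspect ratio is $1$ or~$\sqrt3$.
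\end{theorem}

The if-part is a short deduction from Fenn's theorem and from Hugelmeyer's theorem~\cite{Hugelmeyer} on M\"obius bands.
The main point is the only-if-part, which holds in the following strong form.

\begin{theorem}[Nearly round counterexamples]\label{thmCounterexample}
Let $\theta\in(0,\pi/2)$, $\theta\ne\pi/3$, and let $R\geq\max\big(2,1/\sin(\theta/2)\big)$.
On the disc $D=\{|z|\le R\}$ there are smooth strictly concave functions $f$, arbitrarily $C^\infty$-close to $(R^2-|z|^2)/2$ and equal to it near $\partial D$, such that the hill obtained by extending $f$ by zero admits no level position of $Q_\theta$ with centre in~$D$.
\end{theorem}

In particular the answer to Question~\ref{quGeneral} is negative, and neither convexity nor smoothness repairs it.

\paragraph{Other tables.}
Yang~\cite[Section~5]{Yang} also suggests that every table with a circumcircle can be levelled.
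If a quadrilateral is not an isosceles trapezoid, then there is a circle or a triangle that contains no directly similar copy of its vertex set, see Pak~\cite[Section~5]{Pak}.
On a cone over that curve, however large, the table has no level position with all feet in the base.
This argument says nothing about isosceles trapezoids, for which we prove the following.

\begin{theorem}[Trapezoids]\label{thmTrapezoids}
Let $Q$ be the isosceles trapezoid with vertices $e^{\pm i\alpha}$, $e^{\pm i\beta}$, where $0<\alpha<\beta<\pi$.
Suppose that $\alpha$, $\beta$, $\pi$ are linearly independent over~$\QQ$.
Then over every disc of radius $R\geq2$ there is a convex hill, smooth and strictly concave on its base, on which $Q$ has no level position with all feet in the base.
\end{theorem}

This leaves a set of non-rectangular isosceles trapezoids of measure zero, which we do not decide.

\paragraph{Related results.}
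The convexity of the base cannot be dropped from Fenn's theorem, see Meyerson~\cite{Meyerson}.
For tables with three legs we refer to Kronheimer and Kronheimer~\cite{Kronheimer}, and for tables that need not stand horizontally to Baritompa, L\"owen, Polster and Ross~\cite{BLPR}.

\paragraph{Main ideas and outline.}
On the round paraboloid, $Q_\theta$ turns freely along the unit circle.
An odd perturbation of size $\eps$ preserves this motion to first order, because the centre of the table can move and compensate for it.
In Section~\ref{secDiagonals} we compute the remaining defect, which is the difference of order $\eps^2$ between the heights of the two diagonals.

If the slope is constant around the hill, the defect has mean zero.
This is an infinitesimal form of the area identity used by Karasev~\cite{Karasev} and Tao~\cite{Tao} to inscribe quadrilaterals in curves.
In Section~\ref{secArea} we vary the slope so that the mean becomes non-zero.
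An even perturbation of size $\eps^2$ then removes the oscillating part of the defect and leaves a non-zero constant.
Both steps can be carried out unless $\theta$ is $\pi/3$ or $\pi/2$, and these two angles are treated in Section~\ref{secExceptional}.
A general trapezoid has no such supply of odd perturbations.
In Section~\ref{secTrapezoids} we use an almost resonant high frequency instead.

\paragraph{Notation.}
We identify $\RR^2$ with $\CC$ and write $\langle\cdot,\cdot\rangle$ for the real inner product.
Functions of an angle are $2\pi$-periodic.
Such a function $u$ is \emph{odd} if $u(\psi+\pi)=-u(\psi)$, and \emph{even} if $u(\psi+\pi)=u(\psi)$.
We mostly work with convex functions $F$ on the whole plane, from which hills arise as $\max(M-F,0)$.
The positions of $Q_\theta$ are the quadruples
\begin{equation}\label{eqPosition}
c\pm e^{i\psi},\qquad c\pm e^{i(\psi+\theta)}\qquad(c\in\CC,\ \psi\in\RR).
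\end{equation}

\section{Levelling the two diagonals}\label{secDiagonals}

Fix $\theta\in(0,\pi/2]$ and put $s=\sin(\theta/2)$.
We begin with an observation that will let us ignore the flat ground around a large round base.

\begin{lemma}\label{lemFoot}
In the position~\eqref{eqPosition} there is a foot $c+v$ with $\langle c,v\rangle\le-s|c|$.
If $R\geq1/s$ and $|c|\le R$, then $|c+v|<R$.
\end{lemma}

\begin{proof}
The four vectors $v$ divide the unit circle into arcs of length at most $\pi-\theta$.
If $c\neq0$, one of them therefore makes an angle of at most $(\pi-\theta)/2$ with $-c$.
This gives the first claim, and with it $|c+v|^2\le|c|^2-2s|c|+1$.
The right hand side is convex in $|c|$, and it is smaller than $R^2$ both for $|c|=0$ and for $|c|=R$.
\end{proof}

Let $\rho(z)=(|z|^2-1)/2$.
Fix a smooth cut-off function $\chi(|z|)$ that equals $1$ for $3/4\le|z|\le5/4$ and has compact support in $1/2<|z|<2$.
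Given a smooth odd function $u$ and smooth even functions $w$ and $g$, all evaluated at $\arg z$, we define
\begin{equation}\label{eqF}
F_\eps=\rho+\chi\cdot\big((w-1)\rho-\eps wu-\eps^2g\big).
\end{equation}
Near the unit circle this reads $F_\eps=w\,(\rho-\eps u)-\eps^2g$.
So $u$ deforms the level curves and $w$ is the slope.
We associate to $u$ the functions
\[
y_+(\psi)=\frac{u(\psi+\theta)-u(\psi)\cos\theta}{\sin\theta},\qquad
y_-(\psi)=\frac{u(\psi)\cos\theta-u(\psi-\theta)}{\sin\theta},
\]
and the even functions
\[
q_\pm=\tfrac12\big(u^2+y_\pm^2\big)-u'y_\pm .
\]
The \emph{defect} of $(u,w,g)$ is
\begin{equation}\label{eqDefect}
\Delta(\psi)=(wq_+-g)(\psi)-(wq_--g)(\psi+\theta).
\end{equation}

\begin{proposition}\label{propDefect}
There is $\delta>0$, depending only on $\theta$ and $\chi$, with the following property.
If $\|w-1\|_{C^1}<\delta$ and $\Delta$ has no zero, then for all sufficiently small $\eps>0$ the table $Q_\theta$ has no level position for $F_\eps$ anywhere in the plane.
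\end{proposition}

\begin{proof}
Put $E=\chi\cdot(w-1)\rho$, so that $F_0=\rho+E$.
Choose $\delta<1/2$ so small that $|\nabla E|\le s/2$ everywhere.
Suppose that~\eqref{eqPosition} is a level position for $F_\eps$.
All error terms below are uniform in the position.

\emph{Step 1: the centre is close to the origin.}
Let $v$ be as in Lemma~\ref{lemFoot}.
Since $w$ is even, $F_0(-z)=F_0(z)$.
Hence
\[
F_0(c+v)-F_0(c-v)=F_0(v+c)-F_0(v-c)=2\langle c,v\rangle+E(v+c)-E(v-c)\le-s|c|.
\]
The left hand side is $O(\eps)$, because $F_\eps-F_0=O(\eps)$ on the whole plane.
Thus $c=\eps\gamma$ with $\gamma=O(1)$.
For small $\eps$ all four feet lie where $\chi=1$.

\emph{Step 2: one diagonal.}
Write $\gamma=(x+iy)e^{i\psi}$.
The ends of the first diagonal are $z_\pm=\pm e^{i\psi}\big(1\pm\eps(x+iy)\big)$.
They satisfy
\[
\rho(z_\pm)=\pm\eps x+\tfrac12\eps^2(x^2+y^2),\qquad
\arg(\pm z_\pm)=\psi\pm\eps y+O(\eps^2).
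\]
As $u$ is odd and $w$, $g$ are even, their values at $\arg z_\pm$ are
\[
\pm u+\eps u'y+O(\eps^2),\qquad w\pm\eps w'y+O(\eps^2),\qquad g+O(\eps),
\]
respectively, where the functions are now evaluated at~$\psi$.
Therefore
\[
F_\eps(z_\pm)=\pm\eps w\,(x-u)+\eps^2\Big(w\big(\tfrac12(x^2+y^2)-u'y\big)+w'y\,(x-u)-g\Big)+O(\eps^3).
\]
Since $F_\eps(z_+)=F_\eps(z_-)$ and $w\geq1/2$, we obtain
\begin{equation}\label{eqCentre}
\langle\gamma,e^{i\psi}\rangle=x=u(\psi)+O(\eps^2),
\end{equation}
and the common value is
\begin{equation}\label{eqHeight}
F_\eps(z_\pm)=\eps^2\Big(w\big(\tfrac12(u^2+y^2)-u'y\big)-g\Big)+O(\eps^3).
\end{equation}

\emph{Step 3: both diagonals.}
Step 2 applies equally to the second diagonal, with $\psi+\theta$ in place of $\psi$ and with the coordinates $\gamma=(\tilde x+i\tilde y)e^{i(\psi+\theta)}$.
We have $\tilde x=x\cos\theta+y\sin\theta$ and $x=\tilde x\cos\theta-\tilde y\sin\theta$.
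Using~\eqref{eqCentre} for both diagonals we find
\[
y=y_+(\psi)+O(\eps^2),\qquad\tilde y=y_-(\psi+\theta)+O(\eps^2).
\]
By~\eqref{eqHeight}, the values of $F_\eps$ on the two diagonals differ by $\eps^2\Delta(\psi)+O(\eps^3)$.
As $|\Delta|$ has a positive minimum, this is non-zero for small~$\eps$, a contradiction.
\end{proof}

\section{Unbalancing the area identity}\label{secArea}

It remains to find a defect without zeros.
We write $g=wq_-+h$ with an even function $h$, and we put $P=q_+-q_-$.
Then~\eqref{eqDefect} becomes
\begin{equation}\label{eqCoboundary}
\Delta(\psi)=w(\psi)P(\psi)+h(\psi+\theta)-h(\psi),
\end{equation}
where
\begin{equation}\label{eqP}
\begin{split}
P(\psi)&=(y_+-y_-)\Big(\frac{y_++y_-}{2}-u'\Big)\\
&=\frac{u(\psi+\theta)+u(\psi-\theta)-2u(\psi)\cos\theta}{\sin\theta}
\left(\frac{u(\psi+\theta)-u(\psi-\theta)}{2\sin\theta}-u'(\psi)\right).
\end{split}
\end{equation}
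In particular $\Delta$ has the same mean as $wP$, whatever $h$ is.

If a rectangle moves through a closed loop, then the signed areas enclosed by the paths of its vertices satisfy $A_1+A_3=A_2+A_4$; see Karasev~\cite{Karasev}, and Tao~\cite{Tao} for squares.
The next lemma is the counterpart of this identity in our expansion.
It shows that a constant slope $w$ can never work.

\begin{lemma}[Area identity]\label{lemArea}
For every smooth odd $u$ we have $\int_0^{2\pi}P\,d\psi=0$.
\end{lemma}

\begin{proof}
The two factors in~\eqref{eqP} are $Su$ and $Tu$ for two commuting operators $S$ and $T$, of which $S$ is symmetric and $T$ is antisymmetric with respect to the $L^2$-product.
Thus $ST$ is antisymmetric, and $\int Su\cdot Tu=\int u\cdot STu=0$.
\end{proof}

On the other hand, $P$ need not vanish identically.
We will therefore make the hill steeper where $P$ has one sign and flatter where it has the other.

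\begin{lemma}\label{lemConstantDefect}
Let $k\geq3$ be an odd integer such that
\begin{equation}\label{eqNonresonance}
\cos k\theta\ne\cos\theta\qquad\text{and}\qquad e^{4ik\theta}\ne1.
\end{equation}
Let $u(\psi)=\cos k\psi$ and $w(\psi)=1+\eta\sin2k\psi$ with $\eta>0$.
Then there is an even trigonometric polynomial $g$ for which $\Delta$ is a non-zero constant.
\end{lemma}

\begin{proof}
Formula~\eqref{eqP} gives $P(\psi)=\kappa\sin2k\psi$ with
\[
\kappa=\frac{(\cos k\theta-\cos\theta)(k\sin\theta-\sin k\theta)}{\sin^2\theta}.
\]
Here $\kappa\neq0$ by~\eqref{eqNonresonance} and because $|\sin k\theta|<k\sin\theta$.
Consequently
\[
wP=\frac{\kappa\eta}{2}+\kappa\sin2k\psi-\frac{\kappa\eta}{2}\cos4k\psi .
\]
The operator $h\mapsto h(\cdot+\theta)-h$ multiplies $e^{im\psi}$ by $e^{im\theta}-1$.
By~\eqref{eqNonresonance} this factor is non-zero for $m=\pm2k$ and $m=\pm4k$.
So there is a real trigonometric polynomial $h$ with these frequencies that cancels the last two terms of $wP$ in~\eqref{eqCoboundary}.
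It is even, and $g=wq_-+h$ has the defect $\Delta=\kappa\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCounterexample}]
For $0<\theta<\pi/2$ we have $\cos3\theta-\cos\theta=-2\sin2\theta\sin\theta\neq0$, and $e^{12i\theta}=1$ only if $\theta$ is $\pi/6$ or $\pi/3$.
Hence $k=3$ satisfies~\eqref{eqNonresonance} unless $\theta=\pi/6$, and in that case $k=5$ does.

Take $u$, $w$, $g$ from Lemma~\ref{lemConstantDefect}, with $\eta$ so small that Proposition~\ref{propDefect} applies.
For all small $\eps>0$ the table $Q_\theta$ then has no level position for $F_\eps$.
By choosing first $\eta$ and then $\eps$ small, we make $F_\eps$ as $C^\infty$-close to $\rho$ as we wish.
In particular its Hessian is positive definite.
Since $F_\eps=\rho$ outside the support of $\chi$,
\[
f=\max\Big(\frac{R^2-1}{2}-F_\eps,\ 0\Big)
\]
is a convex hill with base $D$ of the required form.
In a level position for $f$ with centre in $D$, one foot lies in the interior of $D$ by Lemma~\ref{lemFoot}.
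The common height is then positive, so the position is level for $F_\eps$, which is impossible.
\end{proof}

\begin{remark}
No odd $k$ satisfies~\eqref{eqNonresonance} for the two remaining angles.
If $\theta=\pi/2$, then $\cos k\theta=0=\cos\theta$.
If $\theta=\pi/3$, the first condition fails for $k\equiv\pm1\pmod 6$ and the second one for $k\equiv3\pmod 6$.
\end{remark}

\section{The two exceptional rectangles}\label{secExceptional}

In this section we complete the proof of Theorem~\ref{thmClassification}.
We use two known results.

\begin{theorem}[Fenn~\cite{Fenn}]\label{thmFenn}
On every hill, every square table has a level position with centre in the base.
\end{theorem}

\begin{theorem}[Hugelmeyer~\cite{Hugelmeyer}]\label{thmHugelmeyer}
For $n\geq3$ there is no smoothly embedded M\"obius band in $\CC\times S^1\times[0,\infty)$ whose boundary is the knot $\{(\zeta,\zeta^{2n},0):\zeta\in S^1\}$.
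\end{theorem}

The latter rests on Batson's bound~\cite{Batson} for the non-orientable four-genus of torus knots.
Hugelmeyer applied it to the chords of a fixed curve, with the length of the chord determining the last coordinate.
We follow his argument, but fix the length and use the height instead.

\begin{proposition}\label{propRoundAtInfinity}
Let $F:\CC\to\RR$ be smooth with positive definite Hessian, and suppose that $F(z)=|z|^2-C$ for $|z|\geq R_0$.
Then $Q_{\pi/2}$ and $Q_{\pi/3}$ have level positions for~$F$.
\end{proposition}

\begin{proof}
For the square, apply Theorem~\ref{thmFenn} to $\max(M-F,0)$ with $M$ large.
The base is a large disc, so the common height is positive by Lemma~\ref{lemFoot}.

For $Q_{\pi/3}$ we consider the space of level diagonals
\[
\Sigma=\big\{(c,\pm e)\in\CC\times(S^1/\pm1):F(c+e)=F(c-e)\big\}
\]
with the height function $H=F(c\pm e)$.
Write $c=(x+iy)e$.
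For fixed $y$ and $e$, the function $x\mapsto F(c+e)-F(c-e)$ has positive derivative and takes both signs.
So it has a unique zero, which depends smoothly on $(y,e)$.
This identifies $\Sigma$ with the open M\"obius band $(\RR\times S^1)/\big((y,e)\sim(-y,-e)\big)$.
For $|y|\geq R_0$ the zero is $x=0$, and $H=y^2+1-C$.

Choose $Y>R_0$ so large that $M=Y^2+1-C$ exceeds $H$ on $\{|y|\le R_0\}$.
On the compact M\"obius band $\{|y|\le Y\}\subset\Sigma$ define
\[
\Phi(c,\pm e)=\big(c/Y,\ (ie)^6,\ M-H\big)\in\CC\times S^1\times[0,\infty).
\]
The first two coordinates already form an immersion.
The last one vanishes exactly on the boundary, and transversally so.
There $c/Y=\pm ie$, so the boundary is mapped onto the knot of Theorem~\ref{thmHugelmeyer} for $n=3$.
Hence $\Phi$ is not injective.
Two points with the same image are level diagonals with the same centre and the same height whose directions differ by $\pm\pi/3$ modulo~$\pi$.
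They span a level position of $Q_{\pi/3}$.
\end{proof}

To pass to arbitrary convex hills we need to know that these positions stay high up.

\begin{lemma}\label{lemInradius}
If the vertices of a rectangle of circumradius $1$ lie on the boundary of a convex set $K$, then $K$ contains no disc of radius larger than~$1$.
\end{lemma}

\begin{proof}
Use the symmetry axes of the rectangle that are parallel to its sides as coordinate axes.
Let $K$ contain the disc with centre $p$ and radius~$r$.
Choose a vertex $v$ that lies in the same closed quadrant as $p$, and an outer unit normal $\nu$ of $K$ at~$v$.
Comparing $v$ with its two neighbours shows that $\nu$ lies in this quadrant as well.
Thus $r\le\langle\nu,p+r\nu\rangle\le\langle\nu,v\rangle\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmClassification}]
The hills in Theorem~\ref{thmCounterexample} are wide, and a rectangle with all feet in $D$ has its centre in~$D$.
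This proves the only-if-part.

Now let $\theta\in\{\pi/3,\pi/2\}$, and let $f$ be a wide convex hill.
Choose a closed disc $B$ of radius larger than $1$ in the interior of $D$, and $t>0$ with $f\geq2t$ on~$B$.
The set $K=\{f\geq t\}$ is compact, convex, and contained in the interior of $D$.
So $-f|_K$ extends to a Lipschitz convex function on the plane.
For $m\geq2$ we mollify this extension at scale $1/m$, add $|z|^2/m$, and take a regularized maximum with $|z|^2-C$ for a large constant~$C$.
The resulting functions $F_m$ satisfy the assumptions of Proposition~\ref{propRoundAtInfinity} and converge to $-f$ uniformly on~$K$.

Take a level position for $F_m$, say with value $a_m$.
By Lemma~\ref{lemInradius}, the set $\{F_m\le a_m\}$ does not contain $B$.
Hence $a_m<\max_BF_m<-3t/2$ for large~$m$.
For large $m$ we also have $F_m>-3t/2$ on $\partial K$, and then by convexity on the whole complement of~$K$.
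So all feet lie in~$K$.
A subsequence of these positions converges to a level position for $f$ with all feet in~$K$.
\end{proof}

\section{Isosceles trapezoids}\label{secTrapezoids}

Let $\alpha$ and $\beta$ be as in Theorem~\ref{thmTrapezoids}.
This time we prescribe the level curves directly, in polar coordinates $r=1+\eps u(\psi,\lambda)$, where $\lambda$ labels the level.
To first order, a level position is described by the two operators
\begin{align*}
Au(\psi)&=\frac{\cos\alpha\,\big(u(\psi+\beta)+u(\psi-\beta)\big)-\cos\beta\,\big(u(\psi+\alpha)+u(\psi-\alpha)\big)}{2(\cos\alpha-\cos\beta)},\\
Bu(\psi)&=\frac{u(\psi+\alpha)-u(\psi-\alpha)}{2\sin\alpha}-\frac{u(\psi+\beta)-u(\psi-\beta)}{2\sin\beta}.
\end{align*}
Both annihilate $\cos\psi$ and $\sin\psi$, which correspond to translations, and $A1=1$, $B1=0$.
Geometrically, $Bu=0$ says that a similar copy of $Q$ is inscribed, and $Au$ measures its size.
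The area identity now takes the form $\int Bu\,d\psi=0$, so $Bu$ has zeros on every level.
We have to keep them away from the zeros of $Au$.

\begin{lemma}\label{lemNoCommonZero}
There is a smooth function $u(\psi,\lambda)$ with $\partial_\lambda u\geq1/2$, and with $u=\lambda$ for large $|\lambda|$, such that $Au$ and $Bu$ have no common zero.
\end{lemma}

\begin{proof}
Choose small $a,b>0$ with $\sin a/\sin\alpha=\sin b/\sin\beta=:\sigma$.
As $\alpha+\beta\neq\pi$, we have $\sin\alpha\ne\sin\beta$ and so $a\neq b$.
Let $\tilde A$ and $\tilde B$ be the operators with the same coefficients as $A$ and $B$, but with the shifts $\pm a,\pm b$ in place of $\pm\alpha,\pm\beta$.
Then $\tilde A\cos t=\mu\cos t$, where $\mu\neq0$ if $a$ and $b$ are small enough.
Moreover $\tilde B\cos t=0$, and $\tilde B\sin mt=b_m\cos mt$ with
\[
b_2=2\sigma(\cos a-\cos b)\neq0,\qquad b_3=4\sigma(\cos^2a-\cos^2b)\neq0.
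\]
Let $T_m$ be the Chebyshev polynomials, $T_m(\cos t)=\cos mt$, and write $\xi=-\lambda/\mu$.
Take a smooth compactly supported $\omega:\RR\to[0,1]$ with $|\omega'|\le1/4$ and with $\omega(\lambda)=1$ for $|\lambda|\le|\mu|+1$.
For $\eta>0$ put
\[
U(t,\lambda)=\lambda+\omega(\lambda)\Big(\cos t+\eta\,\frac{T_2(\xi)}{b_2}\sin2t+\eta\,\frac{T_3(\xi)}{b_3}\sin3t\Big).
\]
If $\eta$ is small, then $\partial_\lambda U\geq1/2$.
We have
\[
\tilde AU=\lambda+\omega(\lambda)\mu\cos t+O(\eta),\qquad
\tilde BU=\eta\,\omega(\lambda)\big(T_2(\xi)\cos2t+T_3(\xi)\cos3t\big).
\]
At a zero of $\tilde AU$ we get $\omega(\lambda)=1$ and $\xi=\cos t+O(\eta)$.
There
\[
\tilde BU=\eta\big(\cos^22t+\cos^23t+O(\eta)\big).
\]
Since $\cos2t$ and $\cos3t$ never vanish simultaneously, we can fix $\eta$ such that $\tilde AU$ and $\tilde BU$ have no common zero.
For large $|\lambda|$ we have $\tilde AU=\lambda$, so the pair $(\tilde AU,\tilde BU)$ is bounded away from $(0,0)$.

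By Kronecker's theorem there are positive integers $n$ for which $(n\alpha,n\beta)$ is arbitrarily close to $(a,b)$ modulo~$2\pi$.
For $u(\psi,\lambda)=U(n\psi,\lambda)$, the pair $(Au,Bu)$ at $(\psi,\lambda)$ is then uniformly close to $(\tilde AU,\tilde BU)$ at $(n\psi,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTrapezoids}]
Fix $u$ as in Lemma~\ref{lemNoCommonZero}, and $L>0$ such that $u=\lambda$ for $|\lambda|\geq L$.
For small $\eps>0$ the curves
\[
\Gamma_\lambda:\quad r=1+\eps u(\psi,\lambda)\qquad(\lambda>-1/\eps)
\]
have positive curvature and form a smooth foliation of $\CC\setminus\{0\}$.

We claim that for small $\eps$ none of them contains all feet of a position of~$Q$.
For $|\lambda|\geq L$ this is clear, as $\Gamma_\lambda$ is a circle of radius different from~$1$.
So let $|\lambda|\le L$, and suppose that $c+e^{i(\psi+\tau)}\in\Gamma_\lambda$ for all $\tau\in\{\pm\alpha,\pm\beta\}$.
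Then $|c|^2+2\langle c,e^{i(\psi+\tau)}\rangle=O(\eps)$ for these four values of~$\tau$.
Taking differences gives $c=O(\eps)$, since the feet are not collinear.
It follows that
\[
u(\psi+\tau,\lambda)=\langle c/\eps,e^{i(\psi+\tau)}\rangle+O(\eps)\qquad(\tau=\pm\alpha,\pm\beta).
\]
As $A$ and $B$ annihilate $\cos$ and $\sin$, both $Au$ and $Bu$ are $O(\eps)$ at $(\psi,\lambda)$.
For small $\eps$ this contradicts Lemma~\ref{lemNoCommonZero}, and the claim follows.

Fix such an $\eps$, with $\eps L<1$, and define $N=(1+\eps\lambda)^2$ on $\Gamma_\lambda$ and $N(0)=0$.
This function is smooth, and it equals $|z|^2$ outside a compact annulus that lies in $\{0<|z|<2\}$.
On that annulus $dN\neq0$, and the Hessian of $N$ is positive on $\ker dN$ because the level curves have positive curvature.
Hence for large $p$ the Hessian
\[
pe^{pN}\big(\operatorname{Hess}N+p\,dN\otimes dN\big)
\]
of $e^{pN}$ is positive definite everywhere.
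The function $\max\big(e^{pR^2}-e^{pN},0\big)$ is a convex hill over the disc of radius $R$.
Its level sets in that disc are the origin and curves $\Gamma_\lambda$, so it has the required property.
\end{proof}

\end{document}
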